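\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\begin{document}

\begin{frontmatter}

\title{Complete stability maps of the symmetric and hidden modes in a system with internal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two identical cubic oscillators attached to a massless, elastically supported box. Perchikov and Gendelman showed numerically, over a bounded range of parameters, that the ``hidden'' antisymmetric mode of this system can be excited by parametric resonance. Here the structure of the stability maps of both modes is derived rigorously, for every amplitude and every stiffness ratio $\eta$. The symmetric mode has exactly one interval of unstable amplitudes for each integer $n>\sqrt{1+\eta}$. No interval ever collapses, and the endpoints are analytic, strictly decreasing functions of $\eta$. At large amplitudes the intervals become equidistant and occupy one quarter of the amplitude axis, while the largest Floquet multiplier over half a period tends to $\cot(3\pi/16)$. To exclude collapse, we continue the mode to complex time and represent the Fourier coefficients of its square as moments of a density of fixed sign. The antisymmetric mode has exactly one instability tongue, and is linearly stable at all amplitudes if $\eta\ge2-\sqrt3$. For almost every amplitude, the linear maps also decide nonlinear orbital stability on the energy surface.
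\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{s1}

The subject of this work is the excitation of hidden modes in a discrete mechanical system. When a structure contains identical internal parts, some of its linear modes exert no net force on the exterior and cannot be driven from it. Nonlinearity allows a visible mode to feed them through parametric resonance. For a sensor or a metamaterial cell based on this effect, one needs to know at which amplitudes the resonance occurs, whether it can disappear for special stiffness values, and how strong it can become.

In \cite{PG16}, Perchikov and Gendelman introduced a minimal model of the phenomenon, consisting of two equal masses on cubic springs inside a massless box. They derived Hill equations for its two nonlinear normal modes, located the zero-amplitude tips of the instability tongues, and continued the tongue boundaries numerically with truncated Hill determinants. The required Fourier coefficients came from an iterative scheme, whose convergence was analyzed for weak nonlinearity. For the antisymmetric mode they found one finite tongue and one apparently collapsed tongue. They suggested that a stripe of nonlinear instability surrounds the latter, and left the existence of further tongues open. In \cite{PG17,PG20} such elements were assembled into chains supporting compact breathers, with finite-amplitude stability maps of the smooth elements again computed numerically.

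In the general theory of Hill's equation \cite{MW}, the two boundaries of a tongue may cross and form instability pockets \cite{BL}. That this never happens for the Mathieu equation was proved in \cite{Ince}. The method relies on a three-term recurrence, which also exists for the Lam\'e equation. In \cite{LW} the Lam\'e result was used to settle two conjectures on beam modes. In \cite{GG}, for coefficients generated by a Duffing oscillator, the first tongue was characterized, and the higher ones were treated by sufficient criteria and numerically. In \cite{MP} the small-amplitude order of tangency of the boundaries was bounded for general oscillator-driven equations, with a leading coefficient that may vanish. In \cite{DM} asymptotic formulas were obtained for spectral gaps of large index. For the symmetric mode of the present model, the Hill coefficient is in general the inverse of an elliptic integral of the third kind, and these results do not determine its stability map.

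The objective of the present paper is to determine both maps over the whole parameter plane, with proofs and without numerical computation. The main result is stated in Section \ref{s45}. Every tongue of the symmetric mode is open at every positive amplitude, and is crossed at most once as the amplitude grows. The positions, widths and strengths of the high-order tongues are found explicitly. The analysis combines Pr\"ufer phases \cite{CL} with a Schwarz--Christoffel map in complex time and with the Bessel approximation at a fractional turning point, which goes back to Langer (see \cite{Olver}). The positivity of Hankel forms built from moments, used here to separate the tongue boundaries, is also the mechanism behind reflection positivity of lattice interactions \cite{FILS}.

Section \ref{s2} introduces the model and the stability criterion. Section \ref{s3} gives the moment representation of the Fourier coefficients. Sections \ref{s4} and \ref{s5} treat the symmetric and the antisymmetric mode, respectively. Section \ref{s6} deals with nonlinear stability, and Section \ref{s7} summarizes. The longer estimates are in the appendices.

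\section{Description of the model and of the stability criterion}
\label{s2}

Two masses $m$ are attached to a massless box by springs with linear stiffness $k>0$ and cubic stiffness $p>0$. The box is grounded by a linear spring $k_0>0$. With displacements measured in units of $\sqrt{k/p}$ and time in units of $\sqrt{m/k}$, the free motion obeys
\begin{equation}
\label{model}
\ddot x_{1,2}+f(x_{1,2}-x_0)=0,\qquad x_0=\frac{\eta}{2}\left[f(x_1-x_0)+f(x_2-x_0)\right],\qquad f(y)\triangleq y+y^3,\quad \eta\triangleq\frac{2k}{k_0}.
\end{equation}
Since $f'\ge1$, the box displacement $x_0$ is an analytic function of $x_1,x_2$. Thus Eq. (\ref{model}) is an analytic Hamiltonian system with two degrees of freedom.

\subsection{Symmetric mode integration}

In the symmetric mode $x_1=x_2=x$. With $y=x-x_0$ one has $x=y+\eta f(y)$ and $\ddot x=-f(y)$. Let $A>0$ be the amplitude of $y$ and $X=A+\eta f(A)$ the amplitude of $x$. In the notation of \cite{PG16}, $\eta=\hat\eta$ and $A^2=2\hat\epsilon$. We define
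\begin{equation}
s\triangleq y^2,\qquad S\triangleq A^2,\qquad q\triangleq f'(y)=1+3s,\qquad D\triangleq \frac{dx}{dy}=1+\eta q,
\end{equation}
and write $q_S,D_S$ for the values at $s=S$. Conservation of energy gives
\begin{equation}
\label{energy}
\begin{split}
\dot x^2&=\int_s^S(1+\zeta)D(\zeta)\,d\zeta=(S-s)R(s),\\
R(s)&=1+\frac{S+s}{2}+\eta\left[1+2(S+s)+S^2+Ss+s^2\right].
\end{split}
\end{equation}
Time is chosen so that $y$ increases from $0$ to $A$ on the quarter-period $0\le t\le L$. Setting $y=A\sin\phi$, one obtains
\begin{equation}
\label{quad}
t=\int_0^\phi\Psi\,d\phi,\qquad \Psi\triangleq\frac{D}{\sqrt R};\qquad \Omega\triangleq\frac{\pi}{2L},\qquad\theta\triangleq\Omega t .
\end{equation}
Comparison of powers of $s$ verifies the identity
\begin{equation}
\label{ident}
9\eta R=D^2+\frac b2\,(D+D_S),\qquad b\triangleq6\eta S+8\eta-1 .
\end{equation}
The curve $b=0$, on which $\Psi$ is constant, is the exactly harmonic case found in \cite{PG16}. For $b<0$, $\Psi$ decreases with $s$. For $b>0$ it increases and stays below $3\sqrt\eta$. In the latter case $\theta(\phi)$ is a convex map of $[0,\pi/2]$ onto itself, so $\theta\le\phi$. Hence
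\begin{equation}
\label{bpos}
b>0\quad\Longrightarrow\quad L<\frac{3\pi}{2}\sqrt\eta,\qquad s\ge S\sin^2\theta .
\end{equation}

The hidden coordinate $z=x_1-x_2$ satisfies, after linearization, the Hill equation of \cite{PG16}:
\begin{equation}
\label{hill}
\ddot z+q(t)z=0 .
\end{equation}
Its coefficient is even, has period $2L$, and increases on $[0,L]$. As usual, linear stability of a mode refers to this transverse equation.

\subsection{Stability in terms of two phases}
\label{s22}

The facts collected here are classical \cite{MW,CL}. Consider $\ddot z+h(t)z=0$, with $h$ even and $2L$-periodic. Let $z_o$ and $z_e$ be the solutions with initial data $(z,\dot z)=(0,1)$ and $(1,0)$. Writing $z=\varrho\sin\vartheta$, $\dot z=\varrho\cos\vartheta$ gives $\dot\vartheta=\cos^2\vartheta+h\sin^2\vartheta$, with $\vartheta_o(0)=0$ and $\vartheta_e(0)=\pi/2$. The phases gained on $[0,L]$, counted in quarter-turns, are
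\begin{equation}
N_o\triangleq\frac2\pi\vartheta_o(L),\qquad N_e\triangleq\frac2\pi\vartheta_e(L)-1 .
\end{equation}
Both increase strictly when $h$ is increased (Sturm comparison). Since the Wronskian does not vanish, $|N_o-N_e|<1$.

The monodromy matrix over $2L$ has both diagonal entries equal to $z_e\dot z_o+\dot z_ez_o$, and off-diagonal entries $2z_o\dot z_o$ and $2z_e\dot z_e$, all evaluated at $t=L$. Its trace therefore satisfies
\begin{equation}
\label{trace}
\Delta=\frac{2\cos\frac\pi2(N_o+N_e)}{\cos\frac\pi2(N_o-N_e)},\qquad
4-\Delta^2=\frac{4\sin\pi N_o\,\sin\pi N_e}{\cos^2\frac\pi2(N_o-N_e)} .
\end{equation}
Thus the equation is hyperbolic ($|\Delta|>2$, exponential growth) exactly when an integer lies strictly between $N_o$ and $N_e$. If just one phase is an integer, there is a Jordan block and linear growth. If both are integers, the tongue has collapsed. In all other cases the equation is elliptic ($|\Delta|<2$) and all solutions are bounded.

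Let $\lambda_n^o$ ($n\ge1$) and $\lambda_n^e$ ($n\ge0$) be the constants that must be added to $h$ to make $N_o=n$ and $N_e=n$, respectively. Then $N_{o,e}-n$ has the sign of $-\lambda_n^{o,e}$. For $n$ of a fixed parity, these constants are the successive eigenvalues of the form
\begin{equation}
\label{form}
Q[z]=\int_0^L(\dot z^2-hz^2)\,dt
\end{equation}
on the series $\sum a_j\sin j\theta$ and $\sum a_j\cos j\theta$, respectively. Here $j$ has the parity of $n$ and $\sum j^2a_j^2<\infty$.

\section{Exact representation of the Fourier coefficients using complex time}
\label{s3}

Let $b>0$. Eq. (\ref{quad}) can be written as
\begin{equation}
\label{SC}
t=\int_0^s\frac{D(\zeta)\,d\zeta}{2\sqrt{\zeta(S-\zeta)R(\zeta)}} .
\end{equation}
In \ref{appA} this integral is shown to define a conformal map onto a polygon. It follows there that $s(t)$ is holomorphic in the half-strip $0<\operatorname{Re}t<2L$, $\operatorname{Im}t>0$, and continuous up to its boundary. Moreover, $s(2L+i\sigma)=\overline{s(i\sigma)}$, and $|s|=O(e^{\operatorname{Im}t/\gamma})$ with $\gamma\triangleq\frac32\sqrt\eta$. Finally, there is $\sigma_0>0$ such that
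\begin{equation}
\rho(\sigma)\triangleq\operatorname{Im}s(i\sigma)
\end{equation}
vanishes for $0\le\sigma\le\sigma_0$ and is positive for $\sigma>\sigma_0$.

By Eq. (\ref{bpos}), $1/\gamma<2\Omega$. Hence for every integer $j\ge1$ the Fourier integral can be moved to the vertical sides of the half-strip:
\begin{equation}
\int_0^{2L}s\,e^{2ij\Omega t}dt=i\int_0^\infty\left[s(i\sigma)-\overline{s(i\sigma)}\right]e^{-2j\Omega\sigma}d\sigma=-2\int_{\sigma_0}^\infty\rho\,e^{-2j\Omega\sigma}d\sigma .
\end{equation}
Consequently,
\begin{equation}
\label{moment}
y^2=c_0+\sum_{j=1}^\infty c_j\cos2j\theta,\qquad c_j=-\frac2L\int_{\sigma_0}^\infty\rho(\sigma)e^{-2j\Omega\sigma}d\sigma\quad(j\ge1).
\end{equation}

Up to the factor $S$, these are the coefficients computed iteratively in \cite{PG16}. Eq. (\ref{moment}) contains no oscillatory factor, and shows that $-c_1,-c_2,\dots$ is a completely monotone sequence. This agrees with the small-amplitude expansion in \cite{PG16}, where $c_2$ has the sign of $1-8\eta$.

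\section{Global linear stability analysis of the symmetric mode}
\label{s4}

Throughout this section $h=q$.

\subsection{Absence of tongue collapse}

Let $b>0$ and $n\ge1$. Take real coefficients $a_j$, not all zero, with $j\ge1$ of the parity of $n$ and $\sum j^2a_j^2<\infty$. Put
\[
z_c=\sum a_j\cos j\theta,\qquad z_s=\sum a_j\sin j\theta .
\]
By orthogonality, $z_c$ and $z_s$ have equal $L^2$ norms on $[0,L]$, and so do their derivatives. Also $z_c^2-z_s^2=\sum_{j,l}a_ja_l\cos(j+l)\theta$, where $j+l$ is even and positive, and the series converges absolutely. Eq. (\ref{moment}) therefore yields
\begin{equation}
\label{hankel}
Q[z_c]-Q[z_s]=3\int_{\sigma_0}^\infty\rho(\sigma)\Big(\sum_ja_je^{-j\Omega\sigma}\Big)^2d\sigma>0 .
\end{equation}
The inequality is strict because a nonzero power series cannot vanish on an interval.

Now consider the span of the cosine-type eigenfunctions of this parity with eigenvalues up to $\lambda_n^e$. For odd $n$ its dimension is $(n+1)/2$. For even $n$ it is $n/2+1$, and we pass to the subspace $a_0=0$. In both cases we have a space of dimension at least $\lceil n/2\rceil$ on which $Q[z_c]\le\lambda_n^e\|z_c\|^2$. The map $z_c\mapsto z_s$ takes it to a space of the same dimension, whose nonzero elements satisfy $Q[z_s]<\lambda_n^e\|z_s\|^2$. Since $\lambda_n^o$ is eigenvalue number $\lceil n/2\rceil$ of the sine-type problem, the min--max principle gives $\lambda_n^o<\lambda_n^e$. In particular,
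\begin{equation}
\label{order}
b>0,\quad N_e\ge n\quad\Longrightarrow\quad N_o>n .
\end{equation}

Only the form of Eq. (\ref{moment}) was used. The argument thus shows that all spectral gaps are open for any even Hill coefficient whose Fourier coefficients have such a representation.

\subsection{An explicit threshold}

The functions $x$ and $\dot x$ solve Hill equations with the coefficients $f/x$ and $q/D$. For these equations $N_o=1$ and $N_e=1$, respectively. Both coefficients are smaller than $q$. Hence for Eq. (\ref{hill}), at all parameter values,
\begin{equation}
\label{first}
N_o>1,\qquad N_e>1 .
\end{equation}
The principal tongue is therefore absent at every amplitude.

Next, $w=x\dot x$ is positive on $(0,L)$, vanishes at both ends, and satisfies $\ddot w+\tilde qw=0$ with $\tilde q=3f/x+q/D$. Thus $N_o=2$ for the coefficient $\tilde q$. Direct subtraction gives
\begin{equation}
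q-\tilde q=\frac{(1+s)(\eta^2q^2-3)-2\eta q}{D\,[1+\eta(1+s)]} .
\end{equation}
This is non-positive exactly when $\eta q\le(1+s)^{-1}+\sqrt{3+(1+s)^{-2}}$. The left side increases with $s$ and the right side decreases. By comparison, $N_o\ge2$ is possible only if
\begin{equation}
\label{nec}
\eta(1+3S)>\frac1{1+S}+\sqrt{3+\frac1{(1+S)^2}} .
\end{equation}

In \ref{appB} it is shown that both phases are smaller than $2$ when $b\le0$. Together with Eq. (\ref{order}), this has the following consequence. \emph{If either phase is at least $2$, then $b>0$ and Condition (\ref{nec}) holds.}

\subsection{Direction in which the boundaries are crossed}

Suppose that one of the phases, denoted by $N$, equals an integer $n\ge2$, and let $z$ be the corresponding solution. The function $G\triangleq\dot z^2+qz^2$ satisfies
\begin{equation}
\label{G}
\dot G=\dot qz^2\ge0\ \ \text{on }[0,L],\qquad\int_0^LG\,dt=2\int_0^Lqz^2dt .
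\end{equation}
The second relation holds because $z\dot z$ vanishes at both ends.

Parametrize the quarter-period by a variable $\beta\in[0,\pi/2]$, with $dt=J\,d\beta$. Let $\delta$ denote differentiation with respect to a parameter at fixed $\beta$. Varying the system $dz/d\beta=J\dot z$, $d\dot z/d\beta=-Jqz$ gives
\[
\frac{d}{d\beta}\left(\dot z\,\delta z-z\,\delta\dot z\right)=\dot z^2\,\delta J+z^2\,\delta(Jq).
\]
The expression in parentheses equals $\varrho^2\delta\vartheta$ and vanishes at $t=0$. Hence
\begin{equation}
\label{var}
\frac\pi2\varrho(L)^2\,\delta N=\int_0^L\left(\mu G+z^2\delta q\right)dt,\qquad\mu\triangleq\delta\ln J .
\end{equation}

For the derivative with respect to $\eta$ at fixed $A$, take $\beta=\phi$. Then $J=\Psi$ and $\delta q=0$. The integral in Eq. (\ref{energy}) shows that $\partial_\eta R/R\le q_S/D_S$, so
\[
\mu\ge\frac qD-\frac{q_S}{2D_S}.
\]
On $[0,L]$ the functions $q/D$ and $G$ increase, while $\dot x$ decreases. Two applications of Chebyshev's integral inequality give
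\begin{equation}
\frac{\int_0^L(q/D)G\,dt}{\int_0^LG\,dt}\ge\frac1L\int_0^L\frac qD\,dt\ge\frac{\int_0^L(q/D)\dot x\,dt}{\int_0^L\dot x\,dt}=\frac{f(A)}X=\frac{1+S}{1+\eta(1+S)} .
\end{equation}
The last quantity exceeds $q_S/(2D_S)$ exactly when $(1+S)(2+\eta q_S)>q_S$. This is true, since $\eta q_S>1$ by Condition (\ref{nec}). Thus $\partial N/\partial\eta>0$.

The derivative with respect to $A$ is more delicate, since a larger amplitude raises the stiffness but shortens the period. In \ref{appC} the first effect is shown to prevail. Altogether,
\begin{equation}
\label{trans}
N\in\{2,3,\dots\}\quad\Longrightarrow\quad\frac{\partial N}{\partial A}>0,\qquad\frac{\partial N}{\partial\eta}>0 .
\end{equation}

\subsection{The limits of small and large amplitude}

For $A\to0$ one has $q\to1$ and $L\to\frac\pi2\sqrt{1+\eta}$, so both phases tend to $\sqrt{1+\eta}$.

For $A\to\infty$ at fixed $\eta$, it is convenient to use the angle defined by $\tan\tilde\vartheta=\sqrt q\,z/\dot z$, in the same quadrant as $\vartheta$. The corresponding phases $\tilde N_{o,e}$ have the same position relative to the integers as $N_{o,e}$, and Eq. (\ref{trace}) holds for them as well. The analysis in \ref{appD} gives
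\begin{equation}
\label{asym}
\tilde N_o=\frac{\kappa A}\pi+\frac18+o(1),\qquad\tilde N_e=\frac{\kappa A}\pi-\frac18+o(1),\qquad\kappa\triangleq\sqrt{3\pi\eta}\,\frac{\Gamma(2/3)}{\Gamma(7/6)}\approx4.48\sqrt\eta .
\end{equation}

\subsection{The stability map}
\label{s45}

Fix $n\ge2$ and one of the two phases. By Eq. (\ref{trans}), every root $A$ of $N=n$ is an upward crossing, so there is at most one for each $\eta$. By the two limits above, there is exactly one if $\eta<n^2-1$, and none if $\eta>n^2-1$. There is none for $\eta=n^2-1$ either, since a transversal root would persist for slightly larger $\eta$. Hence $N>n$ at all amplitudes when $\eta\ge n^2-1$.

Denote the root of $N_o=n$ by $A_n^-(\eta)$, and that of $N_e=n$ by $A_n^+(\eta)$. By Eq. (\ref{trans}) and the implicit function theorem, both are analytic with negative derivative. Eq. (\ref{order}) gives $A_n^-<A_n^+$, and $|N_o-N_e|<1$ gives $A_n^+<A_{n+1}^-$. Condition (\ref{nec}) forces $A_n^\pm\to\infty$ as $\eta\to0$. For any fixed $A>0$, the inequality $N>n$ persists for $\eta$ slightly below $n^2-1$, so $A_n^\pm\to0$ at that end. The criterion of Section \ref{s22}, with Eqs. (\ref{first}) and (\ref{asym}), now yields the main result.

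\medskip
{\itshape
\noindent(i) For every integer $n\ge2$ there are analytic functions $A_n^\pm(\eta)$ on $0<\eta<n^2-1$, decreasing strictly from $\infty$ to $0$, with $A_n^-<A_n^+<A_{n+1}^-$. For every $\eta>0$, the symmetric mode is exponentially unstable if and only if
\begin{equation}
\label{main}
A\in\bigcup_{n>\sqrt{1+\eta}}\left(A_n^-(\eta),A_n^+(\eta)\right).
\end{equation}
At the endpoints there is linear growth, and at all other amplitudes the mode is elliptic.

\smallskip
\noindent(ii) The mode is elliptic whenever Condition (\ref{nec}) fails.

\smallskip
\noindent(iii) For fixed $\eta$, as $n\to\infty$ and $A\to\infty$, respectively,
\begin{equation}
\label{main2}
A_n^\pm=\frac\pi\kappa\left(n\pm\frac18\right)+o(1),\qquad\Delta=\frac{2\cos\kappa A}{\cos(\pi/8)}+o(1).
\end{equation}
Hence the unstable amplitudes have asymptotic density $1/4$. The largest modulus of a Floquet multiplier in the $n$-th interval, taken over half a period of the mode, tends to $\sec\frac\pi8+\tan\frac\pi8=\cot\frac{3\pi}{16}\approx1.497$.
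}
\medskip

Three comments are in order. First, the tongue called the first one in \cite{PG16} has $n=2$ here. The threshold in (ii) passes through its tip, $\eta=3$, $A=0$. Second, the symmetric mode is linearly stable at small positive amplitudes for every $\eta$, including the exactly resonant values $\eta=n^2-1$. Third, for $\mathcal N\ge2$ identical masses in the box, every difference of two displacements obeys Eq. (\ref{hill}) with $\eta=\mathcal Nk/k_0$. The same map therefore governs all $\mathcal N-1$ hidden modes.

\section{Global linear stability analysis of the antisymmetric mode}
\label{s5}

In the antisymmetric mode $x_0=0$ and $x_1=-x_2=u$, where $\ddot u+u+u^3=0$. Let $B>0$ be the amplitude of $u$, and let $u$ increase from $0$ to $B$ on $[0,L]$. Neither $u$ nor $L$ depends on $\eta$. A small common displacement $w$ of the two masses satisfies \cite{PG16}
\begin{equation}
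\label{anti}
\ddot w+hw=0,\qquad h=\frac{1+3u^2}{1+\eta(1+3u^2)} .
\end{equation}
Since $h$ is positive and decreases with $\eta$, both phases are positive. By Eq. (\ref{var}), applied with $h$ in place of $q$ and $\mu=0$, they have negative derivatives with respect to $\eta$.

At $\eta=0$ the function $\dot u$ is a solution, so $N_e=1$. Also $N_o>1$ there, by comparison with the coefficient $1+u^2$, for which $u$ is a solution. For every $\eta>0$ it follows that $0<N_e<1$, and hence $0<N_o<2$. Stability is thus decided by the sign of $N_o-1$ alone.

The inequality $h\le1+u^2$ is equivalent to
\[
\eta\ge\frac{2u^2}{(1+u^2)(1+3u^2)} .
\]
The right side is at most $2-\sqrt3$, a value reached at $u^2=1/\sqrt3$, and is also at most $2B^2$. Thus $N_o<1$ once $\eta$ reaches either bound. Furthermore, $h<1/\eta$ and $L<\frac\pi2(1+B^2/2)^{-1/2}$, so $N_o<1$ also for $\eta\ge2/(2+B^2)$. The equation $N_o=1$ therefore has exactly one root $\eta_*(B)$, which gives the following result.

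\medskip
{\itshape
\noindent There is an analytic function $\eta_*(B)$, with
\begin{equation}
\label{antires}
0<\eta_*(B)<\min\left\{2-\sqrt3,\ 2B^2,\ \frac2{2+B^2}\right\},
\end{equation}
such that the antisymmetric mode is exponentially unstable for $0<\eta<\eta_*(B)$, has linear growth at $\eta=\eta_*(B)$, and is elliptic for all $\eta>\eta_*(B)$.
}
\medskip

In particular, no further tongue exists at any amplitude. The collapsed tongue emanating from $\eta=3$ in \cite{PG16} was defined by a solution that is antiperiodic over a full period of the mode. It is thus the curve $\Delta=0$, on which the square of the monodromy matrix is $-I$. Its width is exactly zero, and Eq. (\ref{anti}) has only bounded solutions on it and near it.

\section{Full dynamics and the Poincar\'e map}
\label{s6}

On its energy surface, either mode is a fixed point of an analytic area-preserving Poincar\'e map. The linear part of this map is the square of the monodromy matrix considered above. If $|\Delta|>2$, the fixed point is a saddle and the mode is orbitally unstable.

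For $|\Delta|<2$ we use a theorem of R\"ussmann \cite{Russmann}. It states that a fixed point of a real-analytic area-preserving planar map with multipliers $e^{\pm2\pi i\alpha}$ is Lyapunov stable if $\alpha$ satisfies the Bruno condition. That condition holds for almost every $\alpha$.

At fixed $\eta$, $\Delta$ is an analytic function of the amplitude, and it is not constant. For the symmetric mode this follows from Eq. (\ref{main2}). For the antisymmetric mode, $\Delta\to2\cos(\pi/\sqrt{1+\eta})<2$ as $B\to0$, while $\Delta\to2$ as $B\to\infty$, because $L\to0$ and $0<h<1/\eta$. The critical points of $\Delta$ are therefore isolated, and the elliptic amplitudes violating the Bruno condition form a set of measure zero.

\emph{Hence, for every $\eta>0$ and almost every amplitude, each mode is orbitally stable on its energy surface if and only if it is linearly stable.} In this sense of stability, the stripe of nonlinear instability suggested in \cite{PG16} around the collapsed tongue does not exist. This does not exclude the birth of the resonant islands observed in that work, nor instability on the resonant curve itself.

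\section{Conclusions}
\label{s7}

The structure of the stability maps of the two modes has been established for all stiffness ratios and amplitudes. The symmetric mode excites the hidden one in an infinite sequence of amplitude intervals, one for each admissible resonance order. No positive stiffness ratio closes or splits any of these intervals. At large amplitudes the stiffness ratio sets their spacing, whereas the unstable fraction $1/4$ and the peak multiplier $\cot(3\pi/16)$ do not depend on it. The antisymmetric mode can lose linear stability only for $k/k_0<1-\sqrt3/2$, and only within a bounded range of amplitudes.

The results concern the undamped system with hardening springs and a massless box. Damping, box inertia, and nonlinear stability at the exceptional amplitudes are not covered. The criterion for open tongues based on Eqs. (\ref{moment}) and (\ref{hankel}) needs neither a small parameter nor a three-term recurrence, and may be useful for other modes that are known only through a quadrature.

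\appendix

\section{Continuation of the symmetric mode to complex time}
\label{appA}

Let $b>0$. As a quadratic in $D$, the right side of Eq. (\ref{ident}) has discriminant $b(b-8D_S)/4<0$. Thus $R$ is positive on the real axis and has exactly one root in the upper half-plane. Let $\Sigma$ be the two-sheeted cover of the upper half-plane branched at that root. It is simply connected, and the differential in Eq. (\ref{SC}) is holomorphic on it. Hence $t$ is a holomorphic function on $\Sigma$. Interchanging the sheets acts as $t\mapsto2t_1-t$, where $t_1$ is the value at the branch point.

The boundary of $\Sigma$ consists of two copies of the real axis. On the first one take $\sqrt R>0$, with $\sqrt\zeta=i\sqrt{|\zeta|}$ for $\zeta<0$ and $\sqrt{S-\zeta}=-i\sqrt{\zeta-S}$ for $\zeta>S$. The numerator $D$ changes sign at $\zeta_0=-(1+\eta)/(3\eta)$. Put
\begin{equation}
\sigma_0\triangleq\int_{\zeta_0}^0\frac{D(\zeta)\,d\zeta}{2\sqrt{|\zeta|(S-\zeta)R(\zeta)}}>0 .
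\end{equation}
As $\zeta$ runs through $-\infty,\zeta_0,0,S,+\infty$, the point $t$ moves along straight lines through
\begin{equation}
\label{path}
-i\infty,\quad i\sigma_0,\quad0,\quad L,\quad L+i\infty .
\end{equation}

On a large semicircle starting from the positive end of this copy, $t=i\gamma\log\zeta+\text{const}+O(1/\zeta)$, with $\gamma=\frac32\sqrt\eta$. The semicircle ends on the negative half of the second copy. There $\operatorname{Re}t$ is constant, and so equals $L-\pi\gamma\triangleq-\ell$. By Eq. (\ref{bpos}), $\ell>0$. The image of the second copy is the reflection of Path (\ref{path}) in the point $t_1$, and $\operatorname{Re}t_1=-\ell/2$.

The two paths together form the positively oriented boundary of a slit polygon $\mathcal P$, which consists of three non-overlapping parts:
\begin{itemize}
\item the strip $-\ell<\operatorname{Re}t<0$;
\item the half-strip $\Pi=\{0<\operatorname{Re}t<L,\ \operatorname{Im}t>0\}$, joined to the strip along the ray $\{i\sigma:\sigma>\sigma_0\}$;
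\item the reflection of $\Pi$ in $t_1$, joined along the reflected ray.
\end{itemize}
Apply the argument principle to the part of $\Sigma$ bounded by two large semicircles. Their images recede to $\pm i\infty$ as the radius grows. The image of the boundary then winds once around any given point of $\mathcal P$, and does not wind around points outside its closure. As for any Schwarz--Christoffel integral, it follows that $t$ maps $\Sigma$ conformally onto $\mathcal P$, with the boundary correspondence just described.

The inverse map, projected to the $\zeta$-plane, is a holomorphic function $s(t)$ with $\operatorname{Im}s>0$ on $\mathcal P$. Its restriction to $\Pi$ is continuous up to the boundary and agrees with $y^2(t)$ on $[0,L]$. It is real on the segment $[0,i\sigma_0]$. It has positive imaginary part on the ray above that segment, since the ray is interior to $\mathcal P$. The logarithmic expansion gives $|s|=O(e^{\operatorname{Im}t/\gamma})$ in $\Pi$. Finally, $s$ is real on $\operatorname{Re}t=L$, so Schwarz reflection extends it by $s(2L-\bar t)=\overline{s(t)}$. These are the properties used in Section \ref{s3}.

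\section{The case $b\le0$}
\label{appB}

Here $\eta<1/8$, and $\Psi$ is largest at $s=0$, where
\[
\Psi_0^2=\frac{(1+\eta)^2}{1+S/2+\eta(1+S)^2}\le\frac{1+\eta}{1+S/2} .
\]
Hence $\Psi_0^2q=\alpha_0-2\alpha_1\cos2\phi$, with $\alpha_0=\Psi_0^2(1+3S/2)<27/8$ and $0<\alpha_1=\frac34S\Psi_0^2<2$. In the variable $\phi$,
\begin{equation}
Q[z]=\int_0^{\pi/2}\left(\Psi^{-1}z_\phi^2-\Psi qz^2\right)d\phi\ge\frac1{\Psi_0}\int_0^{\pi/2}\left(z_\phi^2-\Psi_0^2qz^2\right)d\phi .
\end{equation}
For both $z=\sum_{j\ge1}a_j\sin2j\phi$ and $z=\sum_{j\ge1}a_j\cos2j\phi$, the last integral equals
\[
\frac\pi4\Big[\sum_{j\ge1}(4j^2-\alpha_0)a_j^2+2\alpha_1\sum_{j\ge1}a_ja_{j+1}\Big].
\]
Using $4|a_1a_2|\le\frac12a_1^2+8a_2^2$, and $4|a_ja_{j+1}|\le2a_j^2+2a_{j+1}^2$ for $j\ge2$, one finds that the bracket is at least $\frac18\sum a_j^2$. Thus $Q$ is positive on all nonzero functions vanishing at both ends, which gives $\lambda_2^o>0$. It is also positive on a subspace of codimension one among functions with free ends, which gives $\lambda_2^e>0$. Hence $N_o<2$ and $N_e<2$.

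\section{Derivative of the phases with respect to the amplitude}
\label{appC}

Let $N$ equal an integer $n\ge2$, so that Eqs. (\ref{bpos}), (\ref{nec}) and (\ref{G}) are available. Put $r\triangleq1+S$ and $\nu\triangleq\eta r$.

\subsection{Reduction to a weighted mean}

In Eq. (\ref{var}) take $x=X\sin\beta$ and $\delta=X\,\partial/\partial X$, so that $\delta x=x$ and $J=X\cos\beta/\dot x$. Since $X$ increases with $A$, it suffices to show that $\delta N>0$. From $\dot x^2=2\int_x^Xf\,dx$ and Eq. (\ref{energy}),
\[
\tfrac12\delta(\dot x^2)=Xf(A)-xf(y)=\dot x^2+\tfrac12(S^2-s^2).
\]
Therefore
\begin{equation}
\mu=-\frac{S+s}{2R},\qquad\delta q=\frac{6xy}D=\frac{6s(1+\eta+\eta s)}{1+\eta+3\eta s} .
\end{equation}
The first quantity is bounded through
\begin{equation}
\frac1{|\mu|}=1+4\eta+\frac{2(1+\eta)}{S+s}+2\eta\,\frac{S^2+Ss+s^2}{S+s}\ge M\triangleq1+4\eta+\frac{1+\eta}S+2\eta S .
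\end{equation}
For the second one, Eq. (\ref{bpos}) gives
\begin{equation}
\frac{2q}{\delta q}=\frac1{3s}+1+\frac{2\eta(s+1/3)}{1+\eta(1+s)}\le\frac1{3S\sin^2\theta}+C\triangleq\frac1{g(\theta)},\qquad C\triangleq\frac{1+3\nu}{1+\nu} .
\end{equation}
By Eq. (\ref{G}), the right side of Eq. (\ref{var}) is at least $2\int_0^L(g-1/M)\,qz^2dt$. It remains to prove that $\langle g\rangle>1/M$, where the mean is taken with the weight $qz^2$.

\subsection{Lower bound for the mean}

Since $qz^2\le G$ and $G$ increases, Eq. (\ref{G}) gives
\[
\frac{\int_0^tqz^2dt}{\int_0^Lqz^2dt}\le\frac{2\int_0^tG\,dt}{\int_0^LG\,dt}\le\frac{2t}L=\frac{4\theta}\pi .
\]
The distribution function of the weight thus lies below that of the uniform distribution on $0\le\theta\le\pi/4$. As $g$ increases, $\langle g\rangle\ge\frac4\pi\int_0^{\pi/4}g\,d\theta$. By the Cauchy--Schwarz inequality,
\[
\frac14=\Big(\int_0^{\pi/4}\sin2\theta\,d\theta\Big)^2\le\int_0^{\pi/4}\frac{\sin^22\theta}g\,d\theta\int_0^{\pi/4}g\,d\theta=\Big(\frac{\pi C}8+\frac{\pi+2}{6S}\Big)\int_0^{\pi/4}g\,d\theta .
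\]
Hence $1/\langle g\rangle\le\pi^2C/8+\pi(\pi+2)/(6S)$. Since $\pi(\pi+2)/6<2.7$, it is enough to verify that
\begin{equation}
\label{goal}
S\Big(M-\frac{\pi^2}8C\Big)>2.7 .
\end{equation}

\subsection{Verification of Eq. (\ref{goal})}

Let $\nu_0=1/\sqrt3$. Condition (\ref{nec}) implies $\nu(3r-2)>1+\sqrt3\,r$, and so
\begin{equation}
\label{nu}
r(\nu-\nu_0)>\frac{(1+2\nu_0)\,r}{3r-2}\ge(1+2\nu_0)\Big(\frac13+\frac2{9r}\Big).
\end{equation}
The function $F(\nu)=1+2\nu-\frac{\pi^2}8\frac{1+3\nu}{1+\nu}$ has $F(\nu_0)=1+2/\sqrt3-\sqrt3\,\pi^2/8>0$. For $\nu\ge\nu_0$ one has $1+\nu>\pi/2$, and therefore $F'=2-\pi^2/[4(1+\nu)^2]>1$. Thus $F(\nu)>\nu-\nu_0$. Using $\eta S=\nu(1-1/r)$, Eq. (\ref{nu}) and $r\ge1$, one obtains
\begin{equation}
\begin{split}
S\Big(M-\frac{\pi^2}8C\Big)&=SF(\nu)+1+\nu+\eta S>1+\nu_0+r(\nu-\nu_0)+\nu_0\Big(1-\frac1r\Big)\\
&>\frac43(1+2\nu_0)-\frac{5\nu_0-2}{9r}\ge\frac{14+19\nu_0}9>2.77 .
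\end{split}
\end{equation}
This proves Eq. (\ref{goal}), and with it $\partial N/\partial A>0$.

\section{Asymptotic analysis for large amplitudes}
\label{appD}

Here $\eta$ is fixed, and the constants in the estimates may depend on it. Let $\xi(t)=\int_0^t\sqrt q\,dt$ and $v=\sin\phi$. Uniformly in $\phi$,
\[
\Psi=\frac{3\sqrt\eta\,v^2}{\sqrt{1+v^2+v^4}}+O(A^{-2}),\qquad\sqrt q=O(A),\qquad0\le v\left(\sqrt q-\sqrt3Av\right)\le\frac1A .
\]
Therefore
\begin{equation}
\label{xiL}
\xi(L)=3\sqrt{3\eta}\,A\int_0^1\frac{v^3dv}{\sqrt{1-v^6}}+O(A^{-1})=\frac{\kappa A}2+O(A^{-1}).
\end{equation}
To find $\tilde\vartheta-\xi$, the quarter-period is split at $y=KA^{3/4}$, with $K$ fixed.

In the inner part put $y=A^{3/4}Y$ and $\tau=A^{3/4}t$. As $A\to\infty$, Eq. (\ref{energy}) gives $\tau\to\sqrt\eta\,Y^3$, and $A^{-3/2}q\to3Y^2$, uniformly for $0\le Y\le K$. The odd and even solutions, normalized at $\tau=0$, thus converge with their first derivatives to those of
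\begin{equation}
z_{\tau\tau}+3\eta^{-1/3}\tau^{2/3}z=0 .
\end{equation}
These are positive multiples of $\sqrt\tau\,J_{3/8}(\xi)$ and $\sqrt\tau\,J_{-3/8}(\xi)$, respectively, where $J_{\pm3/8}$ are Bessel functions and $\xi=\frac34\sqrt{3\eta}\,Y^4$. The large-argument expansions of these functions and their derivatives \cite{AS} give
\begin{equation}
\label{shift}
\tilde\vartheta_o-\xi\to\frac\pi{16},\qquad\tilde\vartheta_e-\xi\to\frac\pi2-\frac\pi{16}
\end{equation}
at $Y=K$, when first $A\to\infty$ and then $K\to\infty$. No multiple of $\pi$ is lost, because the $j$-th positive zero of $J_{\pm3/8}$ is $(j\pm\frac3{16}-\frac14)\pi+o(1)$.

In the outer part we use the exact equation
\begin{equation}
\frac{d\tilde\vartheta}{d\xi}=1+\varepsilon\sin2\tilde\vartheta,\qquad\varepsilon\triangleq\frac{\dot q}{4q^{3/2}}=\frac{3y\dot x}{2Dq^{3/2}}=O(A^3y^{-4}).
\end{equation}
The change of $\tilde\vartheta-\xi$ over this part equals
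\[
\int\varepsilon\sin2\tilde\vartheta\,d\tilde\vartheta-\int\varepsilon^2\sin^22\tilde\vartheta\,d\xi .
\]
For $y\ge1/\sqrt6$, $\varepsilon$ decreases monotonically to zero, since $y/q^{3/2}$ and $\dot x/D$ both decrease. Integration by parts bounds the first integral by the initial value of $\varepsilon$, which is $O(K^{-4})$. In the second one, $\varepsilon\,d\xi=dq/(4q)\le dy/(2y)$, so it is also $O(K^{-4})$. Both bounds are uniform in large $A$.

Letting $A\to\infty$ and then $K\to\infty$ shows that Eq. (\ref{shift}) holds at $t=L$. Together with Eq. (\ref{xiL}), this is Eq. (\ref{asym}).

\end{document}
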